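\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eqdef}{\stackrel{\text{def}}{=}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf Orthogonal Polynomials from the Closure Relation:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jacobi matrices satisfying the closure relation of Odake and Sasaki are
classified and diagonalised by one short argument, valid in finite and infinite
dimensions. The nonlinear diagonal part of the relation is never solved. It is
replaced by the action of the relation on the ground state, which leaves two
linear equations for the two input functions. The spectrum, the eigenpolynomials,
their duality, the three term recurrence, the normalisation constants and shape
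invariance follow, with no ansatz and no distinction between the five sinusoidal
coordinates.
\end{abstract}

\section{Introduction}

The classical orthogonal polynomials of a discrete variable \cite{ks} are
eigenvectors of tridiagonal matrices. Odake and Sasaki \cite{os} built a unified
theory on this fact. Its input is a Jacobi matrix $\cH$, specified by two functions
$B(x)$ and $D(x)$, and a diagonal matrix $\eta(x)$, the {\em sinusoidal
coordinate}. The two are tied together by a double commutator identity, the
{\em closure relation\/} \cite{os7}. The main result is that this relation
determines the possible $\eta$, $B$ and $D$, and that it yields the spectrum, a
pair of mutually dual polynomial systems, and their recurrence coefficients and
norms.

In \cite{os} the closure relation is split into five scalar equations. The diagonal
one becomes a nonlinear recurrence for $B(x)$, which is solved in Appendix A there
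by a polynomial ansatz, once for each of five coordinates. Triangularity of the
Hamiltonian and shape invariance are observed family by family. A later paper
\cite{os14} treats the converse direction uniformly. It starts from a formula for
$B$ and $D$, obtains triangularity by expanding divided differences, and verifies
the five equations by substitution.

Our proof rests on one remark: {\em a diagonal matrix is zero if it annihilates the
constant vector}. Once the off-diagonal part of the closure relation holds, the
rest is therefore a statement about one vector. That vector is a solution of the
eigenvalue equation vanishing at $x=0$, so it is zero. This gives the
classification and its converse together.

Several other ingredients are known. The closure relation and its dual are the
Askey-Wilson relations of Zhedanov \cite{zh}. In finite dimensions they belong to
the theory of Leonard pairs \cite{leo,ter,tv}, whose classification has been
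shortened in \cite{ter2}. The closest work is Hanson's \cite{han}. He assumes
equations equivalent to \eqref{lat}--\eqref{lin2} below, together with distinct
eigenvalues. He derives the dual relation, and then constructs a Leonard pair by an
induction on eigenvectors and an irreducibility argument. Equation \eqref{lin1}
already occurs in \cite{tv} and \cite{os}, and we obtain it by the telescoping used
in \cite{os}. Vinet and Zhedanov \cite{vz} recover a difference operator from its
action on $\eta$ and $\eta^2$, and use a recurrence on powers akin to that of
\S\ref{sec:tri}. The Newton basis of \S\ref{sec:newton} is Terwilliger's split
basis \cite{ter}; see also \cite{vs}. Evaluating the three term recurrence at
$x=0,1$ is taken from \cite{os}. The step we have not seen elsewhere is the
treatment of the diagonal part in \S\ref{sec:det}.

Two hypotheses need comment. The classification in \cite{os} uses a
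{\em consistency condition}, and so does ours. We show that it is automatic for
finite matrices in the range considered in \cite{os}, and that it cannot be dropped
for infinite ones. Orthogonality in infinite dimensions needs a boundary condition
at infinity. This was left implicit in \cite{os}, and fails for two of the families
listed there \cite{os2}.

Section two fixes the setting and states the theorem. Sections three and four prove
it. Section five lists the explicit solutions, and section six contains comments.
The Appendix concerns the consistency condition. The parameter $q$ always satisfies
$0<q<1$.

\section{Hamiltonian}

\subsection{Setting}

Let $X=\{0,1,\ldots,N\}$ with $N\ge2$ (case (I)), or $X=\{0,1,2,\ldots\}$ and
$N=\infty$ (case (II)). Let $B(x)>0$ for $x<N$ and $D(x)>0$ for $x>0$, with
$D(0)=0$ and, in case (I), $B(N)=0$. With the shifts
$e^{\pm\partial}f(x)=f(x\pm1)$, the Hamiltonian is the real symmetric tridiagonal
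matrix
\begin{equation}
  \cH\eqdef\cA^\dagger\cA,\qquad \cA\eqdef\sqrt{B(x)}-e^{\partial}\sqrt{D(x)}.
  \label{ham}
\end{equation}
We mostly work with the similar matrix
\begin{equation}
  H\eqdef\phi_0^{-1}\cH\,\phi_0=B(x)(1-e^{\partial})+D(x)(1-e^{-\partial}),
  \qquad \phi_0(x)^2\eqdef\prod_{y=0}^{x-1}\frac{B(y)}{D(y+1)}.
  \label{H}
\end{equation}
Banded matrices act on all functions on $X$. We write $H[f]$ for this action and
keep juxtaposition for matrix products. Note that $H[1]=0$.

The {\em dual polynomials\/} $Q_x(z)$, of degree $x\in X$, are defined by $Q_0=1$
and
\begin{equation}
  zQ_x=B(x)(Q_x-Q_{x+1})+D(x)(Q_x-Q_{x-1})\qquad(x<N).
  \label{Q}
\end{equation}
In particular $Q_1(z)=1-z/B(0)$. Solving the eigenvalue equation row by row shows
that
\begin{equation}
  H[v]=zv\ \Longrightarrow\ v(x)=v(0)\,Q_x(z).
  \label{uniq}
\end{equation}

Let $\eta$ be strictly increasing on $X$ with $\eta(0)=0$, and let $\cV_n$ be the
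span of $1,\eta,\ldots,\eta^n$. The closure relation is
\begin{equation}
  [\cH,[\cH,\eta]\,]=\eta R_0(\cH)+[\cH,\eta]R_1(\cH)+R_{-1}(\cH),
  \qquad R_i(z)=\sum_jr_i^{(j)}z^j,
  \label{clo}
\end{equation}
where the $R_i$ are real polynomials, $\deg R_1\le1$ and
$\deg R_0,\deg R_{-1}\le2$. The consistency condition of \cite[Appendix A]{os} is
\begin{equation}
  \lambda^2=r_1^{(0)}\lambda+r_0^{(0)},\qquad
  \lambda\eqdef\frac{r_{-1}^{(0)}}{\eta(1)B(0)}.
  \label{con}
\end{equation}

Put $(f,g)\eqdef\sum_x\phi_0(x)^2f(x)g(x)$. We call the system {\em hermitian\/} if
all polynomials $f,g$ in $\eta$ have finite norm and satisfy $(f,H[g])=(H[f],g)$.
Summation by parts gives
\begin{equation}
  \sum_{x=0}^M\phi_0^2\bigl(fH[g]-gH[f]\bigr)
  =\phi_0(M)^2B(M)\bigl(f(M+1)g(M)-f(M)g(M+1)\bigr).
  \label{bdry}
\end{equation}
So hermiticity is automatic in case (I). In case (II) it means finite norms and the
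vanishing of this boundary term as $M\to\infty$, which is the criterion of
\cite{os2}.

\subsection{Main Theorem}

The coordinate will turn out to obey, for some constants $\beta$ and $\gamma^*$,
\begin{equation}
  \eta(x+1)+\eta(x-1)=\beta\eta(x)+\gamma^*\qquad(0<x<N).
  \label{lat}
\end{equation}
When it does, we extend $\eta$ to all integers by this recurrence and put
$\Delta_\pm(x)\eqdef\eta(x\pm1)-\eta(x)$.

\paragraph{Part 1: Classification.}
{\em The following three statements are equivalent.
\begin{itemize}
\item[\rm(a)] The closure relation \eqref{clo} holds with coefficients satisfying
\eqref{con}.
\item[\rm(b)] Equation \eqref{lat} holds, and there are constants
$\gamma,\omega,\cE(1)$ such that on $X$
\begin{align}
  \Delta_+\Delta_-(B+D)&=S(\eta)\eqdef\gamma\eta^2+\omega\eta+\eta(1)\eta(-1)B(0),
  \label{lin1}\\
  \Delta_+B+\Delta_-D&=L(\eta)\eqdef\eta(1)B(0)-\cE(1)\eta.
  \label{lin2}
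\end{align}
\item[\rm(c)] Equation \eqref{lat} holds, and $H[\cV_n]\subseteq\cV_n$ for all $n$.
\end{itemize}
The constants are related by
\begin{equation}
\begin{gathered}
  r_1^{(1)}=r_0^{(2)}=\beta-2,\qquad r_1^{(0)}=\tfrac12r_0^{(1)}=\gamma,\qquad
  r_{-1}^{(2)}=\gamma^*,\qquad r_{-1}^{(1)}=\omega,\\
  \lambda=\gamma-\cE(1),\qquad r_0^{(0)}=-\lambda\,\cE(1).
\end{gathered}
\label{dict}
\end{equation}
For $0<x<N$, equations \eqref{lin1} and \eqref{lin2} are solved by}
\begin{equation}
  B=\frac{\Delta_+L(\eta)-S(\eta)}{\Delta_+(\Delta_+-\Delta_-)},\qquad
  D=\frac{\Delta_-L(\eta)-S(\eta)}{\Delta_-(\Delta_--\Delta_+)}.
  \label{BD}
\end{equation}

In the remaining parts (a)--(c) are assumed. Define $\cE(n)$ for all integers $n$
by $\cE(0)=0$, the above $\cE(1)$, and
\begin{equation}
  \cE(n+1)+\cE(n-1)=\beta\cE(n)+\gamma.
  \label{spec}
\end{equation}
Thus $\cE(-1)=\lambda$. Put $\alpha_\pm\eqdef\cE(n\pm1)-\cE(n)$.

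\paragraph{Part 2: Duality.}
{\em For $n\in X$ the polynomial
\begin{equation}
  P_n(y)\eqdef\sum_{k=0}^n\ \prod_{j=0}^{k-1}
  \frac{\bigl(y-\eta(j)\bigr)\bigl(\cE(j)-\cE(n)\bigr)}
       {\bigl(\eta(k)-\eta(j)\bigr)B(j)}
  \label{P}
\end{equation}
satisfies $H[P_n(\eta)]=\cE(n)P_n(\eta)$, $P_n(0)=1$, and}
\begin{equation}
  P_n(\eta(x))=Q_x(\cE(n))\qquad(x,n\in X).
  \label{dual}
\end{equation}

\paragraph{Part 3: Three term recurrence.}
{\em If the $\cE(n)$, $n\in X$, are distinct, then $\deg P_n=n$ and, on the
lattice,
\begin{equation}
  \eta P_n=A_n(P_{n+1}-P_n)+C_n(P_{n-1}-P_n).
  \label{rec}
\end{equation}
Here $C_0=0$, $A_N=0$ in case {\rm(I)}, and
\begin{equation}
  \alpha_+\alpha_-(A_n+C_n)=-R_{-1}(\cE(n)),\qquad
  \alpha_+A_n+\alpha_-C_n=\eta(1)\bigl(\cE(n)-B(0)\bigr).
  \label{dlin}
\end{equation}
The second equation fixes $A_0$ and $C_N$. For $0<n<N$,
\begin{equation}
  A_n=\frac{R_{-1}(\cE(n))+\eta(1)\bigl(\cE(n)-B(0)\bigr)\alpha_+}
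  {\alpha_+(\alpha_+-\alpha_-)},
  \label{An}
\end{equation}
and $C_n$ is the same expression with $\alpha_+$ and $\alpha_-$ exchanged.}

\paragraph{Part 4: Orthogonality.}
{\em If the system is hermitian, then $\cE(n)$ is strictly increasing on $X$,
$A_n<0$ and $C_{n+1}<0$ for $n<N$, and
\begin{equation}
  (P_n,P_m)=\frac{\delta_{n,m}}{d_n^2},\qquad
  \frac{d_n^2}{d_0^2}=\prod_{m=0}^{n-1}\frac{A_m}{C_{m+1}},\qquad
  \frac1{d_0^2}=\sum_x\phi_0(x)^2.
  \label{orth}
\end{equation}
The dual system, with $(-A_n,-C_n,\cE(n))$ in place of $(B(x),D(x),\eta(x))$, again
satisfies {\rm(a)--(c)}. The relation
\begin{equation}
  \sum_nd_n^2\,Q_x(\cE(n))\,Q_y(\cE(n))=\frac{\delta_{x,y}}{\phi_0(x)^2}
  \label{dorth}
\end{equation}
holds if and only if the dual system is hermitian. In case {\rm(I)} it always
holds, and $d_0^2=\prod_{k=1}^ND(k)/\cE(k)$.}

\paragraph{Part 5: Shape invariance.}
{\em Let $N\ge3$. On the sites $0\le x<N$ we have $\cA\cA^\dagger=\cH'+\cE(1)$,
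where $\cH'$ is of the form \eqref{ham} and satisfies {\rm(a)--(c)} with the same
$\beta$ and the coordinate $\eta'(x)\eqdef\eta(x+1)+\eta(x)-\eta(1)$.}

\section{Closure Relation}

\subsection{Determination of $\eta(x)$, $B(x)$ and $D(x)$}
\label{sec:det}

We prove that (a) and (b) are equivalent. Let $T$ be the left side of \eqref{clo}
minus the right side. Since $\cH$ is symmetric,
\[
  T-T^\dagger=(r_1^{(1)}-r_0^{(2)})[\eta,\cH^2]+(2r_1^{(0)}-r_0^{(1)})[\eta,\cH].
\]
If $T=0$, the entries $(0,2)$ and then $(0,1)$ show that both coefficients vanish.
We may therefore name the constants as in the first line of \eqref{dict}. Then $T$
is symmetric and pentadiagonal. Conjugation by $\phi_0$ does not change which
entries vanish, so we continue with
\begin{equation}
  T=H^2\eta-\beta H\eta H+\eta H^2-\gamma(H\eta+\eta H)-r_0^{(0)}\eta-R_{-1}(H).
  \label{T}
\end{equation}

\paragraph{Off-diagonal part}
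We have
\[
  T_{x,x+2}=B(x)B(x+1)\bigl(\eta(x+2)-\beta\eta(x+1)+\eta(x)-\gamma^*\bigr),
\]
so these entries vanish exactly when \eqref{lat} holds. Assume this and write
$a=B+D$. Then
\[
  T_{x,x+1}=B(x)\Bigl(\Delta_-(x)a(x)+\Delta_+(x+1)a(x+1)
  +\gamma\bigl(\eta(x)+\eta(x+1)\bigr)+\omega\Bigr).
\]
Multiplied by $\Delta_+(x)=-\Delta_-(x+1)>0$, the bracket becomes $G(x)-G(x+1)$,
where $G=\Delta_+\Delta_-a-\gamma\eta^2-\omega\eta$. Hence {\em $T$ is diagonal if
and only if \eqref{lat} and \eqref{lin1} hold}.

\paragraph{Diagonal part}
A diagonal $T$ vanishes if and only if $T[1]=0$. Put $\cE(1)=\gamma-\lambda$ and
\[
  u\eqdef H[\eta]+L(\eta)=L(\eta)-\Delta_+B-\Delta_-D.
\]
Then $u(0)=0$, and \eqref{lin2} says that $u=0$. Using $H[1]=0$ we find
\begin{equation}
  T[1]=H^2[\eta]-\gamma H[\eta]-r_0^{(0)}\eta-r_{-1}^{(0)}
  =(H-\lambda)[u]-\bigl(r_0^{(0)}+\lambda\cE(1)\bigr)\eta.
  \label{key}
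\end{equation}
Condition \eqref{con} says that the last term is absent. If (a) holds, then
$H[u]=\lambda u$ and $u(0)=0$, so $u=0$ by \eqref{uniq}. This is (b). If (b) holds,
define the $r_i^{(j)}$ by \eqref{dict} and $r_{-1}^{(0)}=\lambda\eta(1)B(0)$. Then
$T$ is diagonal and $T[1]=0$, which is (a).

For $0<x<N$ the numbers $\Delta_+$, $\Delta_-$ and $\Delta_+-\Delta_-$ are non-zero,
and solving the two linear equations gives \eqref{BD}.

\subsection{Dual Closure Relation and Triangularity}
\label{sec:tri}

We need one fact about sequences. Let $s_{k+1}+s_{k-1}=\beta s_k+c$ and $s_0=0$, and
put
\begin{equation}
  J_k\eqdef s_k^2-\beta s_ks_{k+1}+s_{k+1}^2-c(s_k+s_{k+1}).
  \label{J}
\end{equation}
By the recurrence, both $J_k$ and $J_{k-1}$ equal $s_k^2-cs_k-s_{k+1}s_{k-1}$. So
$J_k$ is constant, and
\begin{equation}
  s_{k+1}s_{k-1}=s_k^2-cs_k+s_1s_{-1}.
  \label{prod}
\end{equation}

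Assume \eqref{lat}. Fix $x$ and a function $f$. The function
$\bigl(\eta-\eta(x+1)\bigr)\bigl(\eta-\eta(x-1)\bigr)f$ vanishes at both neighbours
of $x$, so at $x$ the matrix $H$ simply multiplies it by $B(x)+D(x)$. By \eqref{lat}
and \eqref{prod} this reads
\begin{equation}
  H[\eta^2f]-(\beta\eta+\gamma^*)H[\eta f]
  +\bigl(\eta^2-\gamma^*\eta+\eta(1)\eta(-1)\bigr)H[f]=\Delta_+\Delta_-(B+D)f.
  \label{dclo}
\end{equation}

If (b) holds, the right side is $S(\eta)f$, and \eqref{dclo} is the dual closure
relation of \cite[\S4.4]{os} with its commutators expanded. Start from $H[1]=0$ and
$H[\eta]=-L(\eta)$, and take $f=\eta^{n-1}$. By induction
\begin{equation}
  H[\eta^n]-\cE(n)\eta^n\in\cV_{n-1},
  \label{tri}
\end{equation}
because the leading coefficients obey \eqref{spec}. This proves (c).

Conversely, assume (c). Then $H[\eta]\in\cV_1$ gives \eqref{lin2}, and \eqref{dclo}
with $f=1$ gives \eqref{lin1}. The constant terms are read off at $x=0$. Part 1 is
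proved.

\section{Dual Polynomials and Shape Invariance}

\subsection{Duality}
\label{sec:newton}

For $k\in X$ put
$\sigma_k\eqdef\prod_{j<k}\bigl(\eta-\eta(j)\bigr)/\bigl(\eta(k)-\eta(j)\bigr)$. It
vanishes for $x<k$ and equals $1$ at $x=k$. For $k\ge1$ the function
$H[\sigma_k]-\cE(k)\sigma_k$ lies in $\cV_{k-1}$ by \eqref{tri}. It vanishes for
$x<k-1$ and equals $-B(k-1)$ at $x=k-1$. These $k$ values determine it:
\[
  H[\sigma_k]=\cE(k)\sigma_k-B(k-1)\sigma_{k-1}.
\]
Hence $\sum_{k=0}^nc_k\sigma_k$ is an eigenvector with eigenvalue $\cE(n)$ if
$B(k)c_{k+1}=\bigl(\cE(k)-\cE(n)\bigr)c_k$ for $k<n$. With $c_0=1$ this sum is
\eqref{P}. Its value at $x=0$ is $1$, so \eqref{uniq} gives \eqref{dual}. Part 2 is
proved.

If the eigenvalues are distinct, then $c_n\ne0$ and $\deg P_n=n$. For a hermitian
system they are always distinct. Indeed, $H$ is symmetric on $\cV_n$ and so
diagonalisable there. Its eigenvalues there are $\cE(0),\ldots,\cE(n)$ by
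\eqref{tri}, and its eigenspaces are one-dimensional by \eqref{uniq}. It also
follows that the $P_n$ of a hermitian system are mutually orthogonal.

\subsection{Determination of $A_n$ and $C_n$}

By \eqref{prod} and \eqref{dict},
$\cE(n+1)\cE(n-1)=\cE(n)^2-\gamma\cE(n)-r_0^{(0)}$. Applying \eqref{T} to $P_n$
therefore gives
\[
  \bigl(H-\cE(n+1)\bigr)\bigl(H-\cE(n-1)\bigr)[\eta P_n]=R_{-1}(\cE(n))P_n.
\]
Expand $\eta P_n=\sum_mb_mP_m$, with $m\in X$ and $m\le n+1$. For $n<N$ the equation
forces $b_m=0$ when $m\le n-2$. For $n=N$ in case (I) the same follows from
orthogonality. In both situations $\alpha_+\alpha_-b_n=R_{-1}(\cE(n))$.

Write $A_n=b_{n+1}$ and $C_n=b_{n-1}$. At $x=0$ the expansion gives
$b_n=-A_n-C_n$, which proves \eqref{rec} and the first equation of \eqref{dlin}. At
$x=1$, duality gives $P_m(\eta(1))=1-\cE(m)/B(0)$, and \eqref{rec} becomes the second
equation. Solving the two gives \eqref{An}. Part 3 is proved.

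\subsection{Orthogonality}

Let the system be hermitian. The sequence $P_n(\eta(x))$, $x\in X$, with zeros
omitted, changes sign at most $n$ times, since $\deg P_n=n$. It changes sign at least
$n$ times, since otherwise it would have a positive inner product with a polynomial
of lower degree. We now use Sturm's theorem for a recurrence of the form \eqref{Q}
\cite[Ch.\,II]{gk}: the number of sign changes in $Q_0(z),\ldots,Q_M(z)$ equals the
number of zeros of $Q_M$ below $z$. This number is non-decreasing in $z$, so
\eqref{dual} gives $\cE(n)<\cE(n+1)$.

By \eqref{P} the leading coefficient of $P_n$ now has sign $(-1)^n$, so $A_n<0$ for
$n<N$. Moreover
\[
  A_n/d_{n+1}^2=(\eta P_n,P_{n+1})=C_{n+1}/d_n^2.
\]
This gives $C_{n+1}<0$ and \eqref{orth}.

Equations \eqref{spec} and \eqref{dlin} are statement (b) for the dual system, whose
weight is $d_n^2/d_0^2$. By \eqref{dual} and \eqref{rec}, the function
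$n\mapsto Q_x(\cE(n))$ is an eigenvector of the dual Hamiltonian with eigenvalue
$\eta(x)$. These eigenvalues are distinct, and the $Q_x$ span the polynomials. So
the dual system is hermitian exactly when the $Q_x$ have finite norms and are
mutually orthogonal.

The matrix $U_{x,n}=d_n\phi_0(x)Q_x(\cE(n))$ has orthonormal columns, so
$UU^\dagger$ is a projection. Its diagonal entries are positive. If the $Q_x$ are
orthogonal, it is diagonal and hence the identity, which is \eqref{dorth}.

In case (I) let $K$ be $\cH$ with row and column $0$ removed. Cramer's rule for the
$(0,0)$ entry of $(\cH-z)^{-1}$ gives
\[
  \sum_{n}\frac{d_n^2}{\cE(n)-z}=\frac{\det(K-z)}{\prod_n(\cE(n)-z)}.
\]
The residue at $z=0$ gives $d_0^2=\det K/\prod_{k\ge1}\cE(k)$. Removing column $0$
and the zero row $N$ from $\cA$ leaves a triangular matrix with diagonal entries
$-\sqrt{D(k)}$, so $\det K=\prod_{k\ge1}D(k)$. Part 4 is proved.

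\subsection{Shape Invariance}

For $0\le x<N$ put
\begin{equation}
  B'(x)\eqdef B(x+1)\frac{\Delta_+(x+1)}{\Delta_+(x)},\qquad
  D'(x)\eqdef D(x)\frac{\Delta_+(x-1)}{\Delta_+(x)}.
  \label{prime}
\end{equation}
These have the required signs and boundary zeros, and $B'(x)D'(x+1)=B(x+1)D(x+1)$.
The difference of \eqref{lin2} at $x+1$ and at $x$ gives
$B(x)+D(x+1)=B'(x)+D'(x)+\cE(1)$. These two identities say that
$\cA\cA^\dagger=\cH'+\cE(1)$. In terms of the shift operators
\[
  \mathcal F\eqdef\frac{\eta(1)B(0)}{\Delta_+}(1-e^\partial),\qquad
  \mathcal B\eqdef(B-De^{-\partial})\frac{\Delta_+}{\eta(1)B(0)},
\]
we have $H=\mathcal B\mathcal F$ and $\mathcal F\mathcal B=H'+\cE(1)$.

The coordinate $\eta'$ is increasing, vanishes at $0$, and obeys a recurrence
\eqref{lat} with the same $\beta$. Also $\beta>0$, because
$\beta\Delta_+(1)=\Delta_+(0)+\Delta_+(2)$. The constancy of \eqref{J} then shows
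that $\eta(x)\eta(x+1)$ is a polynomial of degree at most two in $\eta'(x)$.

Now $\mathcal F[\eta^n]$ is a symmetric polynomial of degree $n-1$ in $\eta(x)$ and
$\eta(x+1)$, so $\mathcal F[\cV_n]\subseteq\cV'_{n-1}$. The kernel of $\mathcal F$
consists of the constants, so equality holds for $1\le n\le N$ by counting
dimensions. Since $\mathcal FH=(H'+\cE(1))\mathcal F$, the primed system satisfies
(c). Part 5 is proved.

The same intertwining gives $\cE(n)=\cE'(n-1)+\cE(1)$. Comparing values at $x=0$ and
using \eqref{uniq}, we also obtain
\[
  \mathcal F[P_n]=\cE(n)P'_{n-1},\qquad \mathcal B[P'_{n-1}]=P_n.
\]
As $\beta$ is unchanged, the step can be repeated. This gives the spectrum formula
and the Rodrigues type formula of \cite[\S4.1]{os}.

\section{Concrete Examples}

The theorem is now proved, and it remains to read off explicit formulas.

\subsection{The Five Coordinates}

The positive sequence $\Delta_+(x)$, $0\le x<N$, solves
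$s_{x+1}+s_{x-1}=\beta s_x$. In case (II) this forces $\beta\ge2$, since otherwise
every non-zero solution changes sign. For $\beta=2$ the solutions of \eqref{lat} are
$c_1x+c_2x^2$. For $\beta=q+q^{-1}$ they are $(q^{-x}-1)(c_1+c_2q^x)$. Up to a
positive factor, $\eta(x)$ is therefore one of
\[
  \text{(i) }x,\quad\text{(ii) }\epsilon'x(x+d),\quad\text{(iii) }1-q^x,\quad
  \text{(iv) }q^{-x}-1,\quad\text{(v) }\epsilon'(q^{-x}-1)(1-dq^x),
\]
with $\epsilon'=\pm1$, and $d\ne0$ in (v). For $\epsilon'=1$, monotonicity requires
$d>-1$ in (ii) and $d<q^{-1}$ in (v). For $\epsilon'=-1$ it requires $d<1-2N$ and
$d>q^{1-2N}$ respectively. The spectrum of a hermitian system has the same five
forms, by \eqref{spec} and Part 4.

\subsection{Possible Forms of the Hamiltonians}

In types (i), (iii) and (iv), $\Delta_\pm$ are constant multiples of $1$, $q^x$ and
$q^{-x}$ respectively. Statement (b) then says exactly the following, where the
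degrees are upper bounds:
\begin{center}
\begin{tabular}{rll}
(i)& $B$, $D$ quadratic in $x$,& $B-D$ linear in $x$;\\
(iii)& $B$, $D$ quadratic in $q^{-x}$,& $qB-D$ linear in $q^{-x}$;\\
(iv)& $B$, $D$ quadratic in $q^{x}$,& $B-qD$ linear in $q^{x}$.
\end{tabular}
\end{center}

In types (ii) and (v), with $t=q^x$, we have respectively
\[
  \Delta_\pm=\pm\epsilon'(2x+d\pm1),\qquad
  \Delta_\pm=\epsilon'(q^{\mp1}-1)(t^{-1}-dq^{\pm1}t).
\]
The reflection $x\to-x-d$, respectively $t\to1/(dt)$, fixes $\eta$ and exchanges
$\Delta_+$ with $\Delta_-$. So it exchanges the numerators $\widetilde B$ and
$\widetilde D$ of \eqref{BD}. Also $\widetilde D$ vanishes at $x=0$. Hence, for a
polynomial $p$ of degree at most four,
\begin{alignat*}{3}
  \text{(ii)}\quad&B=\frac{p(x)}{(2x+d)(2x+d+1)},\quad&
  &D=\frac{p(-x-d)}{(2x+d)(2x+d-1)},\quad&&p(-d)=0,\\
  \text{(v)}\quad&B=\frac{p(t)}{(1-dt^2)(1-dqt^2)},\quad&
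  &D=\frac{q^{-1}d^2t^4\,p\bigl(1/(dt)\bigr)}{(1-dt^2)(1-dq^{-1}t^2)},\quad&
  &p(1/d)=0.
\end{alignat*}
These formulas hold wherever the denominators are non-zero, in particular for
$0<x<N$.

Conversely, any such $p$ gives a solution of (b), provided that the denominators do
not vanish and that $B$, $D$ have the required signs and boundary zeros. Indeed,
$\widetilde B-\widetilde D$ and $\Delta_-\widetilde B-\Delta_+\widetilde D$ are odd
under the reflection. They are therefore divisible by $\Delta_+-\Delta_-$, which is
proportional to $2x+d$ or $t^{-1}-dt$. The quotients are even, so they are
polynomials $L$ and $S$ in $\eta$, of degrees at most one and two.

These are the five forms of \cite[Appendix A]{os}. The functions $B$ and $D$ in
\cite[\S5]{os} are visibly of these forms, so no separate check of closure or
triangularity is needed.

\subsection{$q$-Racah}

Take type (v) with $p(t)=-\epsilon(1-at)(1-bt)(1-ct)(1-dt)$, $\epsilon=\pm1$ and
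$c=q^{-N}$, and put $\tilde d=abc/(dq)$. The derivation of \eqref{tri} is valid for
rational functions of $t$. As $t\to0$ we have $B\to-\epsilon$ and
$D\to-\epsilon\tilde d$, so $\cE(n)=\epsilon(q^{-n}-1)(1-\tilde dq^n)$. With
$(a;q)_k=\prod_{j<k}(1-aq^j)$, the products in \eqref{P} are
\begin{align*}
  \textstyle\prod_{j<k}\bigl(\eta(x)-\eta(j)\bigr)
  &=(-\epsilon')^kq^{-k(k-1)/2}(q^{-x},dq^x;q)_k,\\
  \textstyle\prod_{j<k}\bigl(\cE(j)-\cE(n)\bigr)
  &=\epsilon^kq^{-k(k-1)/2}(q^{-n},\tilde dq^n;q)_k,\\
  \textstyle\prod_{j<k}\bigl(\eta(k)-\eta(j)\bigr)B(j)
  &=(-\epsilon\epsilon')^kq^{-k^2}(q,a,b,c;q)_k.
\end{align*}
Thus $P_n={}_4\phi_3(q^{-n},\tilde dq^n,q^{-x},dq^x;a,b,c;q,q)$. Formula
\eqref{prime} multiplies $a,b,c,d$ by $q$ and the Hamiltonian by $q^{-1}$. This is
the parameter shift found in \cite{os}.

\section{Summary and Comments}

The closure relation, with its consistency condition, is equivalent to a linear
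recurrence for $\eta$ and two linear equations for $B$ and $D$. The dual data
$\cE(n)$, $-A_n$ and $-C_n$ satisfy equations of the same form, and the
eigenvectors are given by the single sum \eqref{P}.

The proof never uses the explicit form of $\eta$. It therefore also covers finite
matrices with $\beta<2$, which \cite{os} excludes by asking $\eta$ to increase on
all non-negative integers. An example is $B=D=1$ apart from the boundary zeros, with
$\eta(x)=\cos\frac\theta2-\cos\bigl((x+\frac12)\theta\bigr)$ and $\theta=\pi/(N+1)$.

The hermiticity hypotheses in Part 4 cannot be removed. For the dual $q$-Meixner and
dual $q$-Charlier systems, $\phi_0^2$, $B$ and $\Delta_+$ are of exact order $q^x$,
$q^{-2x}$ and $q^x$. So \eqref{bdry} with $f=\eta$ and $g=1$ does not tend to zero.
This is the failure pointed out in \cite{os2}. Parts 1, 2, 3 and 5 still apply to
these two systems.

\appendix
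\section{The Consistency Condition}

Suppose that the closure relation \eqref{clo} holds.

\paragraph{Meaning}
Condition \eqref{con} is equivalent to $H[\eta]\in\cV_1$, the first instance of the
triangularity used in \cite{os}. One direction is Part 1. For the other,
$H[\eta]\in\cV_1$ and $u(0)=0$ give $u=c\eta$. Then \eqref{key} at $x=0$ gives
$c=0$, and at $x=1$ it gives \eqref{con}.

We shall use the following change of ground state. Let $H[f]=\mu f$, with $f$
strictly positive or strictly alternating in sign. Then $f^{-1}Hf-\mu$,
respectively $\mu-f^{-1}Hf$, has zero row sums and negative off-diagonal entries, so
it is again of the form \eqref{H}. By substitution in \eqref{T}, it satisfies a
closure relation with the same $\eta$ and $\beta$.

\paragraph{It is automatic in case (I) when $\beta\ge2$}
Expand $\eta$ in eigenvectors of $H$. By the first equality in \eqref{key}, every
non-zero eigenvalue that occurs is a positive root of $z^2-\gamma z-r_0^{(0)}$. If
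$\gamma\le0$ there is at most one such root. Then $\eta$ is a constant plus an
eigenvector, and $H[\eta]\in\cV_1$.

If $\gamma>0$, let $\mu$ be the largest eigenvalue and $f$ its eigenvector, with
$f(0)=1$. By the Perron-Frobenius theorem, $f$ strictly alternates in sign. The
closure relation of $H^\flat=\mu-f^{-1}Hf$ has
$\gamma^\flat=-\gamma-(\beta-2)\mu<0$, so the theorem applies to $H^\flat$. The
eigenvector of its largest eigenvalue is $P_N^\flat=1/f$. Multiplying \eqref{rec}
for $n=N$ by $f$ gives $\eta=C_N^\flat(fP_{N-1}^\flat-1)$. Since $fP_{N-1}^\flat$ is
an eigenvector of $H$, again $H[\eta]\in\cV_1$.

\paragraph{It cannot be omitted from Part 1 in case (II)}
Take the Charlier system $B=a$, $D=x$, $\eta=x$, and let $c>0$. By \eqref{Q} the
function $f(x)=Q_x(-c)$ is increasing, hence positive. So $f^{-1}Hf+c$ is of the
form \eqref{H} and satisfies a closure relation. Its functions obey $B+D=x+a+c$ and
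$B(x)D(x+1)=a(x+1)$. If (b) held, both would be linear, so $D=kx$ and $B=a/k$. This
forces $k=1$ and $c=0$, a contradiction.

\begin{thebibliography}{99}

\bibitem{ks} R.\,Koekoek and R.\,F.\,Swarttouw, ``The Askey-scheme of hypergeometric
orthogonal polynomials and its $q$-analogue,'' arXiv:math/9602214.

\bibitem{os} S.\,Odake and R.\,Sasaki, ``Orthogonal polynomials from hermitian
matrices,'' J. Math. Phys. {\bf49} (2008) 053503, arXiv:0712.4106.

\bibitem{os7} S.\,Odake and R.\,Sasaki, ``Unified theory of annihilation-creation
operators for solvable (`discrete') quantum mechanics,'' arXiv:quant-ph/0605215.

\bibitem{os14} S.\,Odake and R.\,Sasaki, ``Unified theory of exactly and
quasi-exactly solvable `discrete' quantum mechanics: I. Formalism,''
arXiv:0903.2604.

\bibitem{zh} A.\,S.\,Zhedanov, ``\,`Hidden symmetry' of Askey-Wilson polynomials,''
Theor. Math. Phys. {\bf89} (1991) 1146--1157.

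\bibitem{leo} D.\,A.\,Leonard, ``Orthogonal polynomials, duality and association
schemes,'' SIAM J. Math. Anal. {\bf13} (1982) 656--663.

\bibitem{ter} P.\,Terwilliger, ``Two linear transformations each tridiagonal with
respect to an eigenbasis of the other,'' Linear Algebra Appl. {\bf330} (2001)
149--203.

\bibitem{tv} P.\,Terwilliger and R.\,Vidunas, ``Leonard pairs and the Askey-Wilson
relations,'' J. Algebra Appl. {\bf3} (2004) 411--426.

\bibitem{ter2} P.\,Terwilliger, ``Notes on the Leonard system classification,''
arXiv:2003.09668.

\bibitem{han} E.\,Hanson, ``A characterization of Leonard pairs using the parameters
$\{a_i\}_{i=0}^d$,'' arXiv:1205.4368; ``How to recognize a Leonard pair,''
arXiv:1901.10659.

\bibitem{vz} L.\,Vinet and A.\,Zhedanov, ``Generalized Bochner theorem:
characterization of the Askey-Wilson polynomials,'' arXiv:0712.0069.

\bibitem{vs} L.\,Verde-Star, ``A unified construction of all the hypergeometric and
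basic hypergeometric families of orthogonal polynomial sequences,'' Linear Algebra
Appl. {\bf627} (2021) 242--274.

\bibitem{os2} S.\,Odake and R.\,Sasaki, ``Orthogonal polynomials from hermitian
matrices II,'' arXiv:1604.00714.

\bibitem{gk} F.\,R.\,Gantmacher and M.\,G.\,Krein, {\em Oscillation Matrices and
Kernels and Small Vibrations of Mechanical Systems}, AMS Chelsea (2002).

\end{thebibliography}
\end{document}
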